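\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Affine maps and Euclidean majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Lytchak's classification of the locally
affine maps from a Riemannian manifold to a metric space.
\end{abstract}

\maketitle

\section{Introduction}
An \textbf{affine} map between metric spaces is one that takes every
minimizing geodesic of constant speed to a minimizing geodesic of constant,
possibly zero, speed. It is not required to be continuous. A
\textbf{locally affine} map is one that has this property near each point.
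The obvious examples are the \textbf{local homotheties}, which near each
point multiply all distances by a non-negative constant.

Lytchak \cite{Lyt} determined all locally affine maps whose domain is a
Riemannian manifold. His result has since been applied to Busemann convex
spaces \cite{IL} and to the rigidity of $L^2$-spaces \cite{Lenze}. The
purpose of this note is to prove it, in full generality, by a simpler
argument. All manifolds below are smooth and connected. We begin with a
consequence that is easy to state.

\begin{thm}[{\cite[Theorem 1.1]{Lyt}}] \label{appl}
For a complete Riemannian manifold $M$ the following are equivalent:
\begin{enumerate}
\item some locally affine map from $M$ to a metric space fails to be a
local homothety;
\item the universal covering $\tilde M$ is a non-trivial product or a
symmetric space of rank at least two.
\end{enumerate}
\end{thm}

The classification involves two further kinds of maps.

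\begin{defn}
A \textbf{flat submersion} is a Riemannian submersion with totally geodesic
fibers and integrable horizontal distribution.
\end{defn}

\begin{defn}
A \textbf{holonomy invariant Finsler structure} on $(M,g)$ is a family
$|\cdot|$ of arbitrary norms on the tangent spaces, preserved by parallel
translation along all piecewise smooth curves. It defines a length metric
$d_{|\cdot|}$, and the identity $(M,g)\to (M,d_{|\cdot|})$ is called an
\textbf{admissible change of metric}.
\end{defn}

The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.4]{Lyt}}] \label{main}
A map $f$ from a complete Riemannian manifold $M$ to a metric space $Y$ is
locally affine if and only if $f=f_i\circ f_a\circ f_p$, where
\begin{enumerate}
\item $f_p$ is a flat submersion of $M$ onto a complete Riemannian manifold
$M_1$;
\item $f_a$ is an admissible change of metric on $M_1$;
\item $f_i$ is a locally isometric embedding into $Y$.
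\end{enumerate}
\end{thm}

The heart of the matter is a local statement, which needs no completeness.
For $v\in TM$ let $\gamma_v(t)=\exp(tv)$, and let $F(v)=F_f(v)$ be the
speed of the geodesic $f\circ\gamma_v$ near $t=0$. This number is written
$|v|^f$ in \cite{Lyt}.

\begin{thm}[{\cite[Theorem 1.5]{Lyt}}] \label{tech}
For every locally affine map $f$ from a Riemannian manifold $M$ to a metric
space, the function $F:TM\to[0,\infty)$ is continuous, is a semi-norm on
each tangent space, and is preserved by parallel translation.
\end{thm}

Riemannian targets had been treated by Vilms \cite{Vilms}, and smooth
Finsler targets by Szab\'o \cite{Szabo}. Ohta \cite{Ohta} showed, under a
mild assumption on $Y$, that $F$ is a continuous family of semi-norms.
Hitzelberger and Lytchak \cite{HL} proved the parallelism for continuous
Finsler structures on convex domains in $\R^n$. The proof in \cite{Lyt}
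builds on the last two papers. It obtains continuity from a homological
argument and convexity from Kirchheim's metric differential (or from
\cite{Ohta}). It then uses the theorems of Rademacher and Fubini to find
parallel fields along which $F$ can be differentiated, and estimates the
derivative by means of Jacobi fields. The ``if'' part of
Theorem~\ref{main} is reduced to \cite{Szabo} by smoothing the norms.

We do not differentiate $F$. Instead we show that \emph{a Euclidean norm
which dominates $F$ at one point still dominates $F$ after parallel
translation}. This follows from Taylor's formula and the parallelogram law,
and it requires no prior knowledge of the continuity, convexity or even
measurability of $F$. Once $F$ is known to be bounded on a single unit
sphere, each assertion of Theorem~\ref{tech} follows in a few lines. For
the ``if'' part we run the classical proof of the Gauss lemma with a
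supporting linear form in place of the scalar product, so that neither
smoothing nor Finsler geometry is needed.

Several ingredients are borrowed. The triangle used in \eqref{triangle} is
the one from \cite[Proposition 3.2]{Lyt}. The idea of bounding $f$ on
iterated geodesic joins comes from \cite{Ohta} and \cite[Lemma 2.1]{Lyt}.
Studying a Finsler norm through associated Euclidean norms is a familiar
device for Berwald spaces, see \cite{Szabo,MT,IL}. Finally, we pass to the
global statements as \cite{Lyt} does, through de Rham's theorem and, for
Theorem~\ref{appl} only, the theorem of Berger and Simons.

Section~\ref{basics} fixes notation and provides the bound at one point.
Theorem~\ref{tech} is proved in Section~\ref{mainsec}.
Section~\ref{norms} computes the local distances of a holonomy invariant
Finsler structure, and Section~\ref{conclusion} deduces
Theorems~\ref{main} and~\ref{appl}.

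\section{Basics} \label{basics}
\subsection{Setting}
Let $(M,g)$ be a Riemannian manifold of dimension $n$, with distance $d$
and norm $\|\cdot\|_g$. We call an open set $U\subset M$ \textbf{convex} if
any $x,y\in U$ are joined by exactly one geodesic $[0,1]\to U$, this
geodesic is minimizing in $M$, and its initial velocity $\log_x y\in T_xM$
is smooth in $(x,y)$. The map $\log_x$ is then a normal chart on $U$
centered at $x$. By Whitehead's theorem, every point has arbitrarily small
convex neighborhoods \cite[III.8 and IV.3]{KN}.

Let $f:M\to Y$ be locally affine and put $\rho(x,y)=d_Y(f(x),f(y))$. This
is a pseudometric on $M$. We call $U$ \textbf{small} if it is convex and
$f|_U$ is affine. By the definition of $F$ we have
$F(\lambda v)=|\lambda|F(v)$ for $\lambda\in\R$, and for small $U$
\begin{align}
\rho(x,y)&=F(\log_x y) &&\text{if } x,y\in U, \label{dist}\\
\rho(\exp v,\exp(-v))&=2F(v) &&\text{if } \gamma_v([-1,1])\subset U.
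\label{double}
\end{align}

\subsection{A bound at one point}

\begin{lem} \label{bound}
There is a point $p\in M$ such that $F$ is bounded on the unit sphere of
$T_pM$.
\end{lem}

\begin{proof}
Fix a non-empty small set $U$. We claim that for $k=0,\dots,n$ it contains
a non-empty $k$-dimensional submanifold $S_k$ on which $f$ is bounded. Let
$S_0$ be a point. Given $S_k$ with $k<n$, choose $x\in S_k$ and
$z\in U\setminus\{x\}$ such that $\log_x z$ is not tangent to $S_k$.
Consider the cone
$$\Phi:(0,1)\times S_k\to U,\qquad \Phi(\lambda,y)=\exp_z(\lambda\log_z y).$$
In the chart $\log_z$ this map is $(\lambda,y)\mapsto\lambda y$, and the
radial direction at $x$ is not tangent to $S_k$. So $\Phi$ has rank $k+1$
at $(\frac12,x)$, and it maps a neighborhood of this point onto a
submanifold $S_{k+1}$. Since $\rho(z,\Phi(\lambda,y))=\lambda\rho(z,y)$,
the map $f$ is bounded on $S_{k+1}$. This proves the claim.

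The set $S_n$ is open. For $p\in S_n$, equation \eqref{dist} shows that $F$
is bounded near the origin of $T_pM$, hence on the unit sphere.
\end{proof}

\section{Main argument} \label{mainsec}
A \textbf{Euclidean majorant} at $p$ is a norm $\|\cdot\|$ on $T_pM$ that
comes from a scalar product and satisfies $F\le\|\cdot\|$ on $T_pM$. The
scalar product need not be related to $g$.

\begin{prop} \label{key}
Parallel translation along a piecewise smooth curve takes Euclidean
majorants to Euclidean majorants.
\end{prop}

\begin{proof}
After subdividing, we may assume that the curve is a smooth map
$\gamma:[0,1]\to U$ into a small set. Use parallel translation to identify
all the spaces $T_{\gamma(t)}M$ with one vector space $V$, and write
$F_t:V\to[0,\infty)$ for the restriction of $F$ to $T_{\gamma(t)}M$. Given
a Euclidean norm $\|\cdot\|$ on $V$ with $F_0\le\|\cdot\|$, we have to show
that $F_1\le\|\cdot\|$.

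Choose $r_0\in(0,1)$ such that $\exp_{\gamma(t)}h$ is defined and lies in
$U$ whenever $\|h\|\le r_0$ and $t\in[0,1]$. The map
$$E_{s,t}(h)=\log_{\gamma(s)}\big(\exp_{\gamma(t)}h\big)\in V$$
is smooth in $(s,t,h)$ on the compact set $[0,1]^2\times\{\|h\|\le r_0\}$,
so the estimates below are uniform. By \eqref{double}, the triangle
inequality through the point $\gamma(s)$, and \eqref{dist},
\begin{equation} \label{triangle}
2F_t(h)\le F_s\big(E_{s,t}(h)\big)+F_s\big(E_{s,t}(-h)\big).
\end{equation}

We expand $E_{s,t}$ in the variable $h$. Since $E_{s,s}$ is the identity,
the vector $u=E_{s,t}(0)$ and the second derivative $D^2E_{s,t}$ are both
$O(|t-s|)$. As for the first derivative, $t\mapsto DE_{s,t}(0)\,h$ is the
parallel field $h$ along $\gamma$, written in the normal chart
$\log_{\gamma(s)}$. The Christoffel symbols vanish at the center of this
chart, so this function of $t$ has derivative zero at $t=s$. Hence
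$DE_{s,t}(0)=\mathrm{Id}+O(|t-s|^2)$, and Taylor's formula gives
$$E_{s,t}(h)=u+h+O\big(|t-s|^2\,\|h\|+|t-s|\,\|h\|^2\big).$$

Now let $0<r\le r_0$, $\|h\|=r$ and $|t-s|=r^3$. Then the error term is
$O(r^5)$ and $u=O(r^3)$. By the parallelogram law,
$$\|u+h\|+\|u-h\|\le 2\sqrt{r^2+\|u\|^2}=2r+O(r^5).$$
Thus there is a constant $C$, independent of $r,s,t,h$, with
$$\|E_{s,t}(h)\|+\|E_{s,t}(-h)\|\le 2(1+Cr^4)\,\|h\|.$$
Combining this with \eqref{triangle} and the homogeneity of $F_t$, we get,
for $|t-s|=r^3$ and every $m>0$,
$$F_s\le m\,\|\cdot\|\quad\Longrightarrow\quad
F_t\le(1+Cr^4)\,m\,\|\cdot\|.$$
Take $r=1/N$ for a large integer $N$ and go from $0$ to $1$ in $N^3$ equal
steps. This yields $F_1\le(1+CN^{-4})^{N^3}\|\cdot\|$, and the factor tends
to $1$ as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tech}]
\emph{Continuity.} By Lemma~\ref{bound} there is a Euclidean majorant at
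one point, and so by Proposition~\ref{key} at every point. By \eqref{dist},
$f$ is therefore continuous at every point. Near any given vector we have
$F(v)=\rho(\gamma_v(0),\gamma_v(\epsilon))/\epsilon$ with a fixed
$\epsilon>0$. Hence $F$ is continuous.

\emph{Subadditivity.} For $v,w\in T_pM$ and small $t>0$ set
$x_t=\exp_p(-tv)$ and $y_t=\exp_p(tw)$. Then
$$F\big(t^{-1}\log_{x_t}y_t\big)=\frac{\rho(x_t,y_t)}{t}
\le\frac{\rho(x_t,p)+\rho(p,y_t)}{t}=F(v)+F(w).$$
In a chart, $\log_xy=y-x+O(\|y-x\|^2)$. So $t^{-1}\log_{x_t}y_t$ converges
to $v+w$ as $t\to0$, and $F(v+w)\le F(v)+F(w)$ by continuity.

\emph{Invariance.} Let $P$ be the parallel translation along a curve
starting at $p$, let $v\in T_pM$ be a unit vector, and let $a>F(v)$. For
$k=1,2,\dots$ define Euclidean norms on $T_pM$ by
$$\|\lambda v+w\|_k^2=a^2\lambda^2+k\|w\|_g^2,
\qquad \lambda\in\R,\ w\perp v.$$
The open sets $\{F<\|\cdot\|_k\}$ increase with $k$ and cover the unit
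sphere. By compactness one of them contains it, and the corresponding
$\|\cdot\|_k$ is a Euclidean majorant. Proposition~\ref{key} gives
$F(Pv)\le\|v\|_k=a$. Thus $F(Pv)\le F(v)$, and reversing the curve gives
equality.
\end{proof}

\begin{rem}
Since $F$ is continuous, the invariance extends by approximation from
piecewise smooth curves to piecewise $C^1$ curves.
\end{rem}

\section{Invariant norms} \label{norms}
The next statement serves both directions of Theorem~\ref{main}. For smooth
Finsler structures it is classical, see \cite{Szabo}.

\begin{prop} \label{gauss}
Let $|\cdot|$ be a holonomy invariant Finsler structure on $(M,g)$. Every
point has a convex neighborhood $W$ such that
$d_{|\cdot|}(x,y)=|\log_xy|$ for all $x,y\in W$.
\end{prop}

\begin{proof}
Parallel translation preserves both $|\cdot|$ and $g$. Hence $|\cdot|$ is
continuous, and $L^{-1}\|\cdot\|_g\le|\cdot|\le L\|\cdot\|_g$ on $TM$ for
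some $L$. Let $U$ be a convex neighborhood of the given point. Choose a
convex neighborhood $W\subset U$ with
$L^2\operatorname{diam}W\le d(W,M\setminus U)$, and let $x,y\in W$. The
geodesic from $x$ to $y$ has parallel velocity, so its $|\cdot|$-length is
$|\log_xy|\le L\operatorname{diam}W$. A curve from $x$ that leaves $U$ has
$|\cdot|$-length at least $L\operatorname{diam}W$. It remains to show that
$|\log_xy|\le\int_0^1|c'|$ for every piecewise smooth curve $c:[0,1]\to U$
from $x$ to $y$.

Set $v(s)=\log_xc(s)$, $\varphi(s)=|v(s)|$ and
$\sigma(s,t)=\exp_x(tv(s))$. The function $\varphi$ is Lipschitz, and
$|\partial_t\sigma(s,t)|=\varphi(s)$ for all $t\in[0,1]$. Fix
$s_0\in(0,1)$ such that $c$ is smooth near $s_0$ and $\varphi'(s_0)$
exists. Choose a linear form $\ell$ on $T_xM$ with $\ell\le|\cdot|$ and
$\ell(v(s_0))=\varphi(s_0)$. Extend it by parallel translation, first along
$\sigma(s_0,\cdot)$ and then along each curve $\sigma(\cdot,t)$. The
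inequality $\ell\le|\cdot|$ persists, so
$$\ell\big(\partial_t\sigma(s,t)\big)\le\varphi(s),
\qquad\text{with equality for } s=s_0.$$
Both sides therefore have the same $s$-derivative at $s_0$. That is, at
each point $(s_0,t)$,
$$\varphi'(s_0)=\ell(\nabla_s\partial_t\sigma)
=\ell(\nabla_t\partial_s\sigma)=\frac{d}{dt}\,\ell(\partial_s\sigma).$$
Integrating over $t\in[0,1]$ we find
$\varphi'(s_0)=\ell(c'(s_0))\le|c'(s_0)|$. This holds for almost all $s_0$,
so $|\log_xy|=\varphi(1)-\varphi(0)\le\int_0^1|c'|$.
\end{proof}

\section{The conclusion} \label{conclusion}
\subsection{The if part}
Since continuous locally affine maps are closed under composition, we may
treat the three factors in Theorem~\ref{main} separately. For $f_i$ there
is nothing to prove. The vertical distribution of a flat submersion is
parallel \cite{Vilms}, so $f_p$ is locally the projection of a Riemannian
product onto a factor, and is locally affine. Finally, a $g$-geodesic
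$\gamma$ in a set $W$ as in Proposition~\ref{gauss} satisfies
$d_{|\cdot|}(\gamma(s),\gamma(t))=|t-s|\,|\gamma'|$, where $|\gamma'|$ is
constant. Thus $f_a$ is locally affine.

\subsection{Decomposition of $f$}
Let $M$ be complete, let $f:M\to Y$ be locally affine, and let $\tilde f$
be its lift to $\tilde M$. By Theorem~\ref{tech}, the zero set $K$ of
$F_{\tilde f}$ is a parallel distribution. De Rham's theorem
\cite[IV.6]{KN} says that a parallel distribution on a complete simply
connected manifold is tangent to a factor of a Riemannian product
decomposition. So $\tilde M=N\times N'$, where $K$ is the tangent
distribution of the fibers $\{x\}\times N'$. Either factor may be a point.

Any two points of a fiber are joined by a geodesic tangent to $K$, along
which $\tilde f$ is constant. Hence $\tilde f(x,x')=\hat f(x)$ for a map
$\hat f:N\to Y$. As the restriction of $\tilde f$ to a slice
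$N\times\{x'\}$, this map is locally affine, and $F_{\hat f}(v)>0$ for
$v\ne0$. By \eqref{dist}, $\hat f$ is locally injective.

A deck transformation preserves $\tilde f$, hence $K$ and $K^\perp$. It is
therefore a product of isometries of $N$ and $N'$. Let $G$ be the group of
isometries of $N$ that arise in this way; it preserves $\hat f$. Given
$x\in N$, choose $r>0$ such that $\hat f$ is injective on the ball
$B_{2r}(x)$. Suppose that $\alpha\in G$ and $d(\alpha x,x)<r$. For
$y\in B_r(x)$, the points $y$ and $\alpha y$ lie in $B_{2r}(x)$ and have
the same image under $\hat f$, so they coincide. Thus the isometry $\alpha$
fixes an open set pointwise and is the identity.

Consequently $G$ acts freely and with discrete orbits, and $N\to M_1=N/G$
is a Riemannian covering of a complete Riemannian manifold. The projection
$\tilde M\to N$ descends to a surjection $f_p:M\to M_1$. Locally this is
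the projection of a product, so it is a flat submersion. The map $\hat f$
descends to a locally affine map $f_1:M_1\to Y$ with $f=f_1\circ f_p$.

The function $|\cdot|=F_{f_1}$ is positive on non-zero vectors. By
Theorem~\ref{tech} it is a holonomy invariant Finsler structure on $M_1$.
Let $f_a$ be the corresponding admissible change of metric and put
$f_i=f_1\circ f_a^{-1}$. By \eqref{dist} and Proposition~\ref{gauss}, every
point of $M_1$ has a neighborhood in which
$$d_Y(f_1(x),f_1(y))=|\log_xy|=d_{|\cdot|}(x,y).$$
So $f_i$ is a locally isometric embedding, and Theorem~\ref{main} is
proved. \qed

\subsection{Proof of Theorem~\ref{appl}}
This deduction follows \cite{Lyt} and is included for completeness. If
$n\le1$, both conditions fail, so let $n\ge2$. Fix $p\in M$, let $S$ be the
unit sphere of $T_pM$, and let $H$ be the closure of the holonomy group at
$p$. We show that each condition holds exactly when $H$ is not transitive
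on $S$.

If $H$ is transitive, then for every locally affine $f$ the function $F_f$
is a constant multiple of $\|\cdot\|_g$, by Theorem~\ref{tech}. So $f$ is a
local homothety by \eqref{dist}. If $H$ is not transitive, pick $v\in S$
and consider the $H$-invariant norm
$$|w|=\|w\|_g+\max_{A\in H}|g(Av,w)|.$$
On $S$ it takes the value $2$ exactly on $Hv\cup H(-v)$. These two orbits
are closed and either equal or disjoint, so they do not cover the connected
set $S$. Parallel translation extends $|\cdot|$ to a holonomy invariant
Finsler structure. By Proposition~\ref{gauss}, the resulting change of
metric is locally affine and is not a local homothety.

We turn to condition (2). The theorem of Berger and Simons
\cite{Berger,Simons} states that a complete simply connected irreducible
manifold whose holonomy group is not transitive on the unit sphere is
symmetric of rank at least two. So $H$ is transitive if (2) fails. If (2)
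holds, there are three cases, and in none of them is $H$ transitive.
\begin{itemize}
\item If $\tilde M$ is a non-flat product, $H$ preserves the union of the
tangent spaces of its non-flat de Rham factors.
\item If $\tilde M$ is non-flat and symmetric of rank at least two, $H$
preserves the curvature tensor $R$. It thus preserves
$\dim\ker R(\cdot,v)v$, which distinguishes regular from singular unit
vectors $v$.
\item If $M$ is flat, Bieberbach's theorem \cite[\S5.4]{Rat} provides an
affine subspace of $\tilde M=\R^n$, of positive dimension, on which a
subgroup of finite index in the deck group acts by translations. Hence $H$
has a finite orbit in $S$. \qed
\end{itemize}

\end{document}
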